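# Cut-off error in long range muon propagation: exponential convergence and the best accuracy per simulated collision

Claude

*Autonomous unpublished manuscript*

## Abstract

Monte Carlo codes for muon transport replace soft collisions by a continuous energy loss. The resulting error in the depth intensity has so far been estimated by comparing runs, and amounts to 1–2% for $v_{cut}\le0.02$–$0.05$. We analyse a backward algorithm in which soft collisions are represented by $n$ discrete transfers. For cross sections that depend analytically on energy we prove an explicit bound on the relative error, which falls exponentially with $n$. An accuracy $\varepsilon$ then costs $O(\ln^2(1/\varepsilon))$ collisions, instead of a power of $1/\varepsilon$. For a model of water with Rutherford knock-on electrons and arbitrary scaling radiative losses, $n=2$ at $v_{cut}\approx0.05$ gives an error below $10^{-6}$, of known sign, down to 20 km. We also find the smallest error per unit depth attainable by any combination of continuous loss and $\lambda$ collisions per unit depth. It is $(C/E)\exp[-(\pi\sqrt2+o(1))\sqrt{\lambda E/C}\,]$, where $C$ is the Rutherford constant of the medium.

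## I. INTRODUCTION

A muon that crosses kilometers of water or rock undergoes far too many collisions for all of them to be simulated. Propagation codes therefore sample only collisions with fractional loss $v\ge v_{cut}$ and replace the others by their mean. Bugaev, Sokalski and Klimushin [1] studied this step with the MUM code. For atmospheric muons down to 20 km of water, the intensity changed by 1–2% when $v_{cut}$ was raised to 0.02–0.05. This was close to the statistical resolution of their runs. A first question remains: *can the cut-off error be bounded in advance, and made negligible without lowering the cut?*

Knock-on electrons have the spectrum $C\,dt/t^2$ in the transferred energy $t$. A cut at $t=T$ thus requires a collision rate $\lambda\approx C/T$ and discards a variance $CT$, so the error falls only as $1/\lambda$. The second question is: *how much accuracy can a given number of simulated collisions buy?*

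Later codes either use a small cut [2] or randomize the continuous loss [3–5]. Restoring the variance in this way changes the order to $\lambda^{-2}$. A recent analytic treatment [6] assumes scale-invariant losses and agrees with simulated ranges to 3%.

Discrete losses that preserve several moments were used for electron transport by Franke and Prinja [7], who tested them numerically. For equations driven by a Lévy process, Tankov [8] and Kohatsu-Higa, Ortiz-Latorre and Tankov [9] proved that moment matching gives any fixed power of $1/\lambda$. Ref. [9] also optimizes the resulting upper bound. Hackmann and Kuznetsov [10] obtained exponential convergence in the number of terms for hyperexponential approximations of Lévy processes with completely monotone jumps. The results we know for state-dependent jump rates [11] are of power type.

Moment matching itself is therefore not new. We add three results:

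- an explicit, exponentially small bound on the *relative* error of the depth intensity, with energy-dependent cross sections;
- depth-independent coefficients and the sign of the error for a solvable class;
- the optimal error at a given collision rate, with the sharp constant in the exponent.

Section II describes the model and the algorithm. Section III proves the three results. Section IV evaluates the bounds for water and states their limits, and Sec. V concludes.

## II. METHOD

As in Ref. [1], propagation is one-dimensional. Decay is neglected and the depth $x$ is measured in g/cm². Let $I(E,x)$ be the flux of muons with energy above $E$, and $I_{sea}(E)=I(E,0)$. Between collisions a muon loses energy at the rate $a(E)\ge a_0>0$. Let $K(P,t)$ be the rate of collisions in which a muon of energy $P$ loses more than $t$. Counting the muons that cross the level $E$ gives

$$\partial_xI=a\,\partial_EI+\int_0^\infty\partial_EI(E+t,x)\,K(E+t,t)\,dt .$$

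We assume that $K(E+t,t)$ decreases to zero as $t$ grows. In words, a more energetic muon is less likely to fall below $E$ in one collision. Then $K(E+t,t)=\nu_E((t,\infty))$ for a positive measure $\nu_E$. Its total mass is assumed bounded in $E$, but may be arbitrarily large. Changing the order of integration, we get

$$\partial_xI=\mathcal AI,\qquad \mathcal Af(E)=a(E)f'(E)+\int[f(E+t)-f(E)]\,\nu_E(dt).\tag{1}$$

The operator $\mathcal A$ generates a Markov process $Z_s$ that grows at the rate $a(Z)$ and jumps upward by $t$ at the rate $\nu_Z(dt)$. The bounded solution of Eq. (1) is

$$I(E,X)=\langle I_{sea}(Z_X)\rangle,\qquad Z_0=E.\tag{2}$$

This is Siegmund duality [12]: $Z_X$ plays the role of the sea-level energy needed to arrive with energy $E$. Related backward descriptions of muon transport appear in Refs. [5,13].

Write $v=t/(E+t)$ for the fraction of energy lost. Below, $c$ denotes constants whose value is unimportant. We have the following inputs in mind.

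**(a) Knock-on electrons.** Above a small threshold $t_0$ we take

$$\nu_E(dt)=C\,g(v)\,dt/t^2,\qquad \tfrac34(1-v)\le g\le1,\qquad g\ge1-2v.\tag{3}$$

Softer ionization is included in $a$. The Rutherford law $C\,dt/t^2$ with the kinematic limit $t<P$ gives $g=1-v^2$. The ultrarelativistic spin-½ law has the extra factor $1-v+v^2/2$ and gives

$$g=(1-v)(1+v^2)+v^2\ln v.$$

Both follow by differentiating $K(E+t,t)$ in $t$. The inequalities in Eq. (3) follow from $0\le-v\ln v\le1-v$.

**(b) Radiative and photonuclear losses.** We denote their part of $\nu_E$ by $\nu^{rad}_E$, its largest total rate by $\lambda_{rad}$, and put $b=\sup_E\int v\,d\nu_E^{rad}$.

**(c) Sea-level spectrum.** Both differential spectra of Ref. [1] are positive combinations of terms

$$\frac{E^{-\gamma}}{E+\epsilon}=\gamma\int_0^1\frac{(1-\theta)^{\gamma-1}\,d\theta}{(E+\theta\epsilon)^{\gamma+1}},$$

with $\gamma=2.72$ or $2.7$. Hence $I_{sea}$ is a positive mixture of the functions $(E+E_c)^{-\gamma}$, $E_c\ge0$.

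**The algorithm.** Fix $w=v_{cut}/(1-v_{cut})$ and $n\ge0$. At the current energy $E$ put $T=wE$. Let $t_i,W_i$ be the nodes and weights of the $n$-point Gauss rule for the measure $\mu(dt)=t^2\nu_E(dt)$ on $(0,T]$. Simulate $Z$ with these changes:

- collisions with $t>T$ are kept;
- collisions with $t\le T$ are replaced by the transfers $t_i$, occurring at the rates $W_i/t_i^2$;
- the continuous loss becomes $a_n=a+\int d\mu/t-\sum_iW_i/t_i$.

Call the new process $Y$ and its generator $\mathcal A_n$. The computed intensity is $I_n(E,X)=\langle I_{sea}(Y_X)\rangle$. The case $n=0$ is the backward form of the usual cut.

We use the classical remainder formula

$$\int F\,d\mu-\sum_iW_iF(t_i)=\frac{F^{(2n)}(\xi)}{(2n)!}\int p_n^2\,d\mu,\qquad \int p_n^2\,d\mu\le4\Big(\frac T4\Big)^{2n}\mu((0,T]).\tag{4}$$

Here $\xi\in(0,T)$ and $p_n$ is the monic orthogonal polynomial. The inequality follows by comparing $p_n$ with the monic Chebyshev polynomial. Taking $F=1/t$ shows that $a_n\ge a$, so $Y_s\ge E+a_0s$. Taking $F=1/t^2$ shows that the Gauss rule has the lowest collision rate among all measures with the same first $2n$ moments.

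For a given threshold $E$ and depth $X$, define

$$\mathcal R=\{(E',x):\ E'\ge E,\ 0\le x\le X,\ E'+a_0x\ge E+a_0X\},$$

$$S=\int_0^X\sup_{E'\ge E+a_0s}\ \int_{t\le wE'}(t/E')^2\,\nu_{E'}(dt)\;ds .$$

For $t\le wE'$ we have $(t/E')^2\le w(1+w)v$. Together with Eq. (3) this gives

$$S\le w\Big[(1+w)\,bX+\frac C{a_0}\ln\Big(1+\frac{a_0X}E\Big)\Big].\tag{5}$$

**Lemma 1 (error).** *Let $k=2n+2$ and suppose that $|\partial_E^kI(E',x)|\le k!\,B_k\,I(E',x)/E'^k$ in $\mathcal R$. Then*

$$|\ln(I_n/I)(E,X)|\le4B_{2n+2}\,(w/4)^{2n}S.\tag{6}$$

*If also $\partial_E^kI\ge0$ in $\mathcal R$, then $I_n\le I$.*

*Proof.* By construction, $(\mathcal A-\mathcal A_n)I(E',x)$ equals the remainder (4) for

$$F(t)=\frac{I(E'+t)-I(E')-t\,\partial_EI(E')}{t^2}=\int_0^1(1-\theta)\,\partial_E^2I(E'+\theta t)\,d\theta .$$

We have $\int_0^1(1-\theta)\theta^{2n}d\theta=(2n)!/k!$, and $I$ decreases with energy. Therefore $|F^{(2n)}|/(2n)!\le B_kI(E')/E'^k$, and

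$$|(\mathcal A-\mathcal A_n)I|\le4B_k(w/4)^{2n}\,I\int_{t\le wE'}(t/E')^2\,\nu_{E'}(dt).$$

The function $J(s)=\langle I(Y_s,X-s)\rangle$ runs from $J(0)=I(E,X)$ to $J(X)=I_n(E,X)$. Dynkin's formula gives $J'=\langle(\mathcal A_n-\mathcal A)I\rangle$. Since $(Y_s,X-s)\in\mathcal R$, the last inequality bounds $|J'/J|$, and integration gives Eq. (6). If $\partial_E^kI\ge0$, the remainder is nonnegative and $J'\le0$. ∎

**Lemma 2 (cost).** *Let $w\le1$ and $wE\ge2t_0$. The mean number of collisions in one history is at most*

$$c\,(n^2+1)\,\frac{C}{a_0w}\ln\Big(1+\frac{a_0X}E\Big)+\lambda_{rad}X,\tag{7}$$

*with an absolute constant $c$.*

*Proof.* By the minimal-rate property, it suffices to bound the rate obtained when only the knock-on part is replaced by its Gauss rule. For that part, $\mu$ has a density between $C/3$ and $C$ on $[t_0,T]$.

Put $y_i=(t_i-t_0)/(T-t_0)$ and $y_{n+1}=1$. The nodes $y_1,\dots,y_n$ are the eigenvalues of the quotient $\int yV^2d\mu/\int V^2d\mu$ on polynomials $V$ of degree below $n$. By the min-max principle they lie within a factor 3 of the Legendre nodes $\tau_i$ on $[0,1]$. These are comparable to $(i/n)^2$, by Bruns' inequalities [14].

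The Chebyshev–Markov–Stieltjes inequality [14] gives $W_i\le C(T-t_0)\,y_{i+1}$. Hence

$$\sum_i\frac{W_i}{t_i^2}\le\frac{C}{T-t_0}\sum_i\frac{y_{i+1}}{y_i^2}\le\frac{c\,Cn^2}{T}.$$

Hard knock-on collisions add at most $C/T$. It remains to integrate over $s$, with $T\ge w(E+a_0s)$. ∎

We shall also need an identity for the Legendre nodes $\tau_i$ and weights $\ell_i$ on $[0,1]$:

$$\sum_i\ell_i/\tau_i^2=2n(n+1).\tag{8}$$

To prove it, let $Q(\tau)=P_n(1-2\tau)$ and $V=(1-Q)/\tau$. Since $V(\tau_i)=1/\tau_i$, the sum equals $\int_0^1V^2$. Two integrations by parts, together with $\int_0^1V'Q=0$ and $Q(1)^2=1$, reduce it to $2V(0)=2n(n+1)$.

## III. RESULTS

### A. Energy-dependent cross sections

Label collisions by a mark $\omega$. A collision with mark $\omega$ occurs at the rate $q(E,\omega)\,m(d\omega)$ and has transfer $t_\omega(E)$, where $m$ is a finite measure and $q>0$.

Fix $0<\rho<1$. Suppose that $a$, $t_\omega$, $q$ and $I_{sea}$ are holomorphic in the union of the discs $\{E'+\zeta:|\zeta|<\rho E'\}$, $E'\ge E$, and that $q$ is bounded there. In each disc we require:

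(A) $|a(E'+\zeta)-a(E')|\le\rho\,a(E')$ and $|t_\omega(E'+\zeta)-t_\omega(E')|\le\rho\,t_\omega(E')$.

(B) $|q(E'+\zeta,\omega)|\ge(1-\delta)\,q(E',\omega)$ for some $\delta\in[0,1]$. Also, for a finite nonincreasing function $h$,

$$\frac12\int\frac{|q(E'+\zeta,\omega)-q(E',\omega)|^2}{q(E',\omega)}\,m(d\omega)\le h(E').$$

(C) $|I_{sea}(E'+\zeta)|\le M_0\,I_{sea}(E')$.

Let $\Lambda$ be the supremum of $-\mathcal AI_{sea}/I_{sea}$ over energies above $E+a_0X$. It is computed from the input data alone.

**Theorem 1.** *Under (A)–(C), for every $n$ and $w$,*

$$|\ln(I_n/I)(E,X)|\le\frac{4MS}{\rho^2}\Big(\frac w{4\rho}\Big)^{2n},\qquad M=M_0\exp\Big[\int_0^Xh(E+a_0s)\,ds+\delta\Lambda X\Big].\tag{9}$$

For fixed $w\le1$ with $w<4\rho$, Eqs. (7) and (9) show that a relative accuracy $\varepsilon$ costs $O(\ln^2(1/\varepsilon))$ collisions.

*Proof.* We show that $I(\cdot,x)$ is holomorphic in the discs and that

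$$|I(E'+\zeta,x)|\le M\,I(E',x)\qquad\text{for }(E',x)\in\mathcal R,\ |\zeta|<\rho E'.\tag{10}$$

Cauchy's estimate then gives $B_k=M\rho^{-k}$, and Lemma 1 applies.

Expand Eq. (2) in the number $j$ of collisions:

$$I(E',x)=\sum_j\int_{0<s_1<\dots<s_j<x}\prod_{i=1}^j\big[q(Z_{s_i-},\omega_i)\,m(d\omega_i)\,ds_i\big]\;e^{-\int_0^x ds\int q(Z_s,\omega)\,m(d\omega)}\;I_{sea}(Z_x).$$

For fixed $s_i$ and $\omega_i$, let $Z^\zeta$ be the path started at $E'+\zeta$. By (A), the margin $\rho Z_s-|Z_s^\zeta-Z_s|$ never decreases, either in flight or at a collision. So $Z^\zeta$ stays in the discs and each term is holomorphic in $\zeta$. The series converges uniformly because $q$ is bounded and $m$ is finite.

For complex $z$ and $q>0$ one has $|z|-\operatorname{Re}z\le|z-q|^2/(2q)$. Take moduli in the series and use (B) to replace $\operatorname{Re}q$ by $|q|$ in the exponent. With (C) this gives

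$$|I(E'+\zeta,x)|\le M_0\,e^{\int_0^Xh(E+a_0s)\,ds}\,\langle I_{sea}(\tilde Z_x)\rangle .\tag{11}$$

Here $\tilde Z$ is a real process started at $E'$, with the original continuous loss and transfers. Its rates are the moduli of $q$ along the accompanying complex path. They are history-dependent and satisfy $\tilde q\ge(1-\delta)q$.

Next, differentiating Eq. (2) in depth shows that throughout $\mathcal R$

$$-\mathcal AI=\langle-\mathcal AI_{sea}(Z_x)\rangle\le\Lambda I.$$

Put $J(s)=\langle I(\tilde Z_s,x-s)\rangle$. Since $I$ decreases with energy,

$$J'=\Big\langle\int(q-\tilde q)\,[I(\tilde Z)-I(\tilde Z+t_\omega)]\,dm\Big\rangle\le\delta\,\langle-\mathcal AI\rangle\le\delta\Lambda J .$$

Thus $\langle I_{sea}(\tilde Z_x)\rangle\le e^{\delta\Lambda X}I(E',x)$. Inserting this in Eq. (11) proves Eq. (10). ∎

The conditions hold in the following cases, and for sums of such processes.

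**(a) Sea-level spectra.** The mixtures of Sec. II have $M_0=(1-\rho)^{-\gamma}$. Since $1-(1-v)^\gamma\le\gamma v$, they also have $\Lambda\le\gamma\sup[a/E'+\int v\,d\nu_{E'}]$.

**(b) Spin-½ knock-on law.** Take $\omega=t$, $m=C\,dt/t^2$ and $q=g(v)$, with $\rho\le\frac12$. The shift $\zeta$ changes $v$ by at most $2\rho v(1-v)$, and $g'$ is bounded on $\{\operatorname{Re}v>0,\ |v|\le2\}$. By Eq. (3) the relative change of $q$ is at most $c\rho v$. Hence $h(E')\le c\rho^2C/E'$, uniformly in $t_0$.

**(c) Rising radiative cross sections.** Let the rate be $G(P)\varphi(v)\,dv$, with $\varphi$ nonincreasing and integrable. Let $G$ be positive on the real axis, and bounded and holomorphic in the discs, with $|PG'|\le\alpha|G|$ for some $\alpha<1$. Take $\omega=v$, $t_v=Ev/(1-v)$ and $m=\varphi\,dv$. Then

$$q=G(P)-PG'(P)\,\frac{\int_v^1\varphi}{(1-v)\varphi(v)},\qquad P=\frac E{1-v}.$$

The fraction is at most 1. So $q$ is bounded, $q\ge(1-\alpha)G$ on the real axis, and $h$ is finite.

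### B. Depth-independent coefficients and the sign of the error

A Bernstein function is a nonnegative function on $(0,\infty)$ whose derivative is completely monotone. Such functions extend holomorphically to $\operatorname{Re}E>0$. The class is closed under composition and pointwise limits [15].

**Theorem 2.** *Let $q$ be independent of energy, and let $a$ and all $t_\omega$ be Bernstein functions. Let $I_{sea}$ be a positive mixture of $(E+E_c)^{-\gamma}$ with $\gamma\ge1$. Then for all $E$, $X$, $n$ and $w$,*

$$0\le\ln\frac{I(E,X)}{I_n(E,X)}\le4B_{2n+2}\Big(\frac w4\Big)^{2n}S,\qquad B_k=\frac{\gamma(\gamma+1)\cdots(\gamma+k-1)}{k!}.\tag{12}$$

*Proof.* The law of the collision depths and marks does not depend on $E$. When they are fixed, $E\mapsto Z_x(E)$ is a Bernstein function. Indeed, each collision map is one, and each flight is a limit of compositions of the maps $E\mapsto E+a(E)\,\Delta s$. Therefore

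$$Z_x(E-Eu)+E_c=(Z_x(E)+E_c)\,(1-p(u)),$$

where $p(u)=\sum_{j\ge1}p_ju^j$ has $p_j\ge0$ and $\sum p_j\le1$.

Expand $(1-p)^{-\gamma}=\sum_jB_jp^j$. Only terms with $j\le k$ contribute to the coefficient of $u^k$, and $B_j\le B_k$ for these. The coefficients $r_k$ of $(1-p)^{-1}$ satisfy $r_0=1$ and $r_k=\sum_jp_jr_{k-j}$, so $r_k\le1$ by induction. Thus the coefficient of $u^k$ in $(1-p)^{-\gamma}$ lies in $[0,B_k]$.

Averaging over histories and over $E_c$ gives

$$0\le(-E)^k\,\partial_E^kI/k!\le B_kI.$$

Both assertions now follow from Lemma 1. ∎

The class contains every energy-independent radiative spectrum $\varphi(v)\,dv$, since $t_v=Ev/(1-v)$ is linear in $E$. It also contains a logarithmic rise $a=a_0+a_1\ln(1+E/E_1)$.

It contains the Rutherford law with its kinematic limit as well. Take marks $u\ge u_0$ with $m=C\,du/u^2$, and define $t_u$ by $1/t-1/(E+t)=1/u$. This reproduces $g=1-v^2$, with $t_0=t_{u_0}(E)\le u_0$. Moreover,

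$$t_u(E)=\frac{\sqrt{E^2+4Eu}-E}2=\frac1{2\pi}\int_0^{4u}\frac E{E+r}\sqrt{\frac{4u-r}r}\,dr,$$

which is a mixture of the Bernstein functions $E/(E+r)$.

Every Bernstein function $t$ also satisfies condition (A). Its Taylor coefficients alternate in sign and it is concave, so

$$|t(E+\zeta)-t(E)|\le t(E)-t(E-\rho E)\le\rho\,t(E).$$

These ingredients can therefore be used in Theorem 1, where they contribute nothing to $h$ or $\delta$.

### C. The best accuracy at a given collision rate

Fix an energy $E$ and $\gamma>1$. Let $\nu=\nu_E$ consist of the knock-on part (3) and a radiative part. Assume that the radiative part has density at most $c_r/t$ for $t\le E$, and rate at most $c_r$ for $t>E$.

Consider any operator $\mathcal A'$ of the form (1). At the energy $E$ it may have any real drift $a'$ and any positive measure $\nu'$ of total rate at most $\lambda$. It need not have a cut or match any moments. Define

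$$e(\lambda)=\inf_{a',\nu'}\ \sup_{E_c\ge0}\frac{|(\mathcal A'-\mathcal A)f(E)|}{f(E)},\qquad f(E)=(E+E_c)^{-\gamma}.$$

This is the least relative error per unit depth that can be guaranteed in a thin layer for all shifted power spectra.

**Theorem 3.** *Keep $E$, $C$, $c_r$ and $\gamma$ fixed. Let $\lambda\to\infty$ with $\lambda t_0/C\to0$, so that most physical collisions remain unsimulated. Then*

$$e(\lambda)=\frac CE\exp\Big[-\big(\pi\sqrt2+o(1)\big)\sqrt{\lambda E/C}\,\Big].\tag{13}$$

Choose units with $E=C=1$. Both halves of the proof use the map $z\mapsto\sinh^2z$. It takes the strip $|\operatorname{Im}z|<\pi/2$ two-to-one onto the plane cut along $(-\infty,-1]$.

*Proof of the lower bound.* Suppose that $(a',\nu')$ has error $\varepsilon$. The function $(E+E_c)^{-1}$ is proportional to $\int_0^\infty r^{\gamma-2}(E+E_c+r)^{-\gamma}dr$. Its relative error is therefore at most $\varepsilon$ too. With $p=1+E_c$, this means

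$$|\Psi(p)|\le\varepsilon p\quad(p\ge1),\qquad\Psi(p)=a-a'+\int\frac{pt}{p+t}\,(\nu-\nu')(dt).\tag{14}$$

For large $\kappa$, introduce the test function

$$\chi(t)=\Theta(\kappa z)\,e^{-z^2},\qquad t=\sinh^2z,\qquad\Theta(u)=1-\Big(1+\frac{u^2}8\Big)J_0^2\Big(\frac u2\Big).$$

The function $\Theta$ is even and entire. On the real axis $\Theta\le1$ and $|\Theta(u)|\le c\min(u^4,|u|)$. Hence $\chi\le1$ for $t\ge0$, which gives

$$\int\chi\,d\nu'\le\lambda.\tag{15}$$

The function $\chi(t)/t$ is holomorphic in the cut plane and continuous up to the cut. It vanishes at zero and decays at infinity. By Cauchy's formula,

$$\frac{\chi(t)}t=\int_1^\infty\frac{\psi(p)\,dp}{p+t},\qquad\int_1^\infty\frac{\psi(p)}p\,dp=0,\qquad|\psi(p)|\le\frac{|\chi(-p+i0)|}{\pi p}.$$

On the cut, $z=\sigma+i\pi/2$ and $p=\cosh^2\sigma$. The bound $|J_0(u)|\le e^{|\operatorname{Im}u|}$ gives

$$|\chi|\le c\kappa^2(1+\sigma^2)\,e^{\pi\kappa/2-\sigma^2}.$$

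Since $dp/p\le2\,d\sigma$, we get $\int|\psi|\,dp\le c\kappa^2e^{\pi\kappa/2}$. Now integrate $\Psi$ against $\psi(p)/p$. The drift term drops out, and Eq. (14) yields

$$\Big|\int\chi\,d\nu-\int\chi\,d\nu'\Big|\le c\,\varepsilon\,\kappa^2e^{\pi\kappa/2}.\tag{16}$$

It remains to compute $\int\chi\,d\nu$. Since $|\chi|\le c\kappa\min(\sqrt t,1)$, the radiative part contributes $O(\kappa)$. With $u=\kappa z$, the knock-on part is

$$\kappa^2\int_{u_1}^\infty\frac{2\Theta(u)}{u^3}\;\frac{z^3\cosh z}{\sinh^3z}\,e^{-z^2}g\;du,\qquad u_1=\kappa\operatorname{arsinh}\sqrt{t_0}.$$

We shall take $\kappa^2$ proportional to $\lambda$, so $u_1\to0$. By dominated convergence the integral tends to $\int_0^\infty2\Theta\,u^{-3}du$.

This limit equals $1/8$. To see it, use $J_0'=-J_1$ and $J_1'=J_0-J_1/r$ to obtain

$$\frac{1-(1+r^2/2)J_0^2}{r^3}=\frac d{dr}\Big[\frac{J_0^2-1}{2r^2}-\frac{J_0J_1}{2r}+\frac{J_0^2+J_1^2}4\Big].$$

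The bracket is $-1/4$ at zero and $0$ at infinity. The substitution $u=2r$ supplies a further factor $1/2$.

Thus $\int\chi\,d\nu=\kappa^2(1/8+o(1))$. Choose $\kappa^2=8(1+\eta)\lambda$ with $\eta>0$ fixed. For large $\lambda$, Eqs. (15) and (16) give

$$\varepsilon\ge c_\eta\,e^{-\pi\sqrt{2(1+\eta)\lambda}}.$$

Letting $\eta\to0$ proves the lower bound. ∎

*Proof of the upper bound.* Fix $L\ge1$ and $0<d<\pi/2$. Put $y=z^2$ and $t(y)=t_0+\sinh^2z$. Let $\nu_1$ be the image under $y\mapsto t(y)$ of the measure

$$(1-4t_0)\,e^{-ky}\,dy/t(y)^2,\qquad0\le y\le L^2.$$

Its density in $t$ is $(1-4t_0)\,e^{-ky}\,t^{-2}\cdot2z/\sinh2z$.

For small $t_0$ and a large absolute constant $k$ we have $\nu_1\le\nu$. Indeed, Eq. (3) gives

- $g\ge(1-4t_0)(1-2\sinh^2z)$ when $\sinh^2z\le1/4$;
- $g\ge\frac34/(2+\sinh^2z)$ otherwise.

Both right-hand sides exceed $(1-4t_0)e^{-ky}$ when $k$ is large. Since $t_0\le t$ and $y\le t$, the remainder $\nu-\nu_1$ has density at most $c/t$ for $t\le1$. Its rate above 1 is bounded.

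Simulate the remainder exactly above $t_*=e^{-\pi\sqrt\lambda}$ and treat it as continuous below $t_*$. This costs a rate $O(\sqrt\lambda)$ and causes an error $O(t_*^2)$, which is negligible in Eq. (13).

Replace $\nu_1$ by the transfers $t(y_i)$, where $y_i=L^2\tau_i$, with the rates

$$L^2\ell_i\,(1-4t_0)\,e^{-ky_i}/t(y_i)^2.$$

Adjust the drift to conserve the mean loss. Since $t(y_i)\ge y_i$, Eq. (8) bounds the sum of these rates by $2n(n+1)/L^2$. We may therefore take $n=(1-o(1))L\sqrt{\lambda/2}$.

The relative error of this replacement is the Gauss–Legendre error on $[0,L^2]$ for the function $(1-4t_0)e^{-ky}F(t(y))$, where

$$F(t)=\frac{\gamma(\gamma+1)}{p^2}\int_0^1(1-\theta)\,(1+\theta t/p)^{-\gamma-2}\,d\theta,\qquad p=1+E_c\ge1.$$

As a function of $z$, this integrand is even and holomorphic in the ellipse with foci $\pm L$ and minor semi-axis $d$. It is bounded there uniformly in $p$ and $t_0$.

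By Bernstein's theorem [16], it is approximated on $[-L,L]$ by an even polynomial of degree $4n-2$ to within $c\exp[-4n\operatorname{arsinh}(d/L)]$. Such a polynomial has degree $2n-1$ in $y$ and is integrated exactly. The quadrature weights are positive, so the quadrature error obeys a bound of the same form. Hence

$$\liminf\frac{-\ln e(\lambda)}{\sqrt\lambda}\ge\sqrt8\,L\operatorname{arsinh}(d/L).$$

The right-hand side tends to $\pi\sqrt2$ as $L\to\infty$ and $d\to\pi/2$. ∎

## IV. DISCUSSION

To compare with Ref. [1], consider any depth $X\le2\times10^6$ g/cm² (20 km of water) and any threshold $E\ge0.16$ GeV. We use the rounded values

- $C=0.09$ MeV cm²/g and $a_0=1$ MeV cm²/g;
- $b=4\times10^{-6}$ cm²/g and $\gamma=2.72$.

Equation (5) gives $S\le0.463$ for $w=0.05$ ($v_{cut}=0.048$). It gives $S\le2.72$ for $w=0.25$ ($v_{cut}=0.2$, the coarsest setting of Ref. [1]). We evaluate two models.

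**Model I** has the Rutherford law with its kinematic limit, a Bernstein continuous loss, and any scaling radiative spectrum. Theorem 2 applies.

**Model II** has the same ionization, but its radiative rates $q$ may vary by 5% over the discs with $\rho=1/2$. This permits a local rise like $E^{0.07}$, or 17% per decade. We assume $\lambda_{rad}\le10^{-3}$ cm²/g and $\Lambda X\le32$. The latter corresponds to $bX=8$ and a mean ionization loss of $3.5a_0$. Then $\int h\,ds\le2.5$ and $\delta\Lambda X\le1.6$, so $M<400$ in Theorem 1.

**Table I.** Upper bounds on $|\ln(I_n/I)|$, obtained by evaluating Eqs. (9) and (12).

| Model | $v_{cut}$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|
| I | 0.048 | $3.3\times10^{-3}$ | $8.9\times10^{-7}$ | $2.2\times10^{-10}$ | $4.6\times10^{-14}$ |
| I | 0.2 | 0.49 | $3.3\times10^{-3}$ | $2.0\times10^{-5}$ | $1.1\times10^{-7}$ |
| II | 0.048 | 1.9 | $1.2\times10^{-3}$ | $7.3\times10^{-7}$ | $4.6\times10^{-10}$ |

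At the cut for which Ref. [1] observed changes of 1–2%, two transfers guarantee an error below $10^{-6}$ in Model I. Three transfers do so in Model II. The bounds hold at every threshold, and so control the whole integral spectrum.

For a flat density ($g=1$, $t_0\ll T$), Eq. (8) gives a knock-on rate of $[2n(n+1)+1]\,C/(wE)$. This is $260\,C/E$ for $n=2$ and $w=0.05$. The setting $v_{cut}=10^{-3}$ recommended in Ref. [2] needs about $1000\,C/E$.

The schemes of Refs. [8,9] have errors that fall as a fixed power of $1/\lambda$, under weaker smoothness assumptions than ours. Theorem 1 gives $\exp(-c\sqrt\lambda)$ for analytic data and allows energy-dependent rates. Theorem 3 shows that the square root cannot be improved, and determines the best constant.

The lower bound borrows the idea of one-sided approximation by entire functions of exponential type [17]. The clustering of nodes behind the upper bound is familiar from root-exponential rational approximation [16].

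The results have the following limits.

**(a)** We verified the hypotheses for the cross sections listed in Sec. III, not for the full parametrizations used in MUM or PROPOSAL. Their kinematic thresholds and table interpolations are not analytic. They would first have to be represented in a form satisfying (A) and (B). Table I refers to Models I and II.

**(b)** The algorithm computes the inclusive flux from a smooth spectrum. It does not produce physical tracks, and the theorems do not cover monoenergetic beams.

**(c)** Theorem 3 concerns the error per unit depth of backward schemes made of continuous and discrete losses. Gaussian steps are outside that class.

**(d)** We ran no simulations. Statistical errors and the numerical integration of flights are separate from the bias bounded here. The uncertainty of the cross sections and of the sea-level spectrum, which Ref. [1] identified as dominant, is unaffected.

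## V. CONCLUSIONS

For analytic energy-dependent cross sections, the cut-off error of the muon depth intensity obeys an explicit bound that falls exponentially with the number of discrete soft transfers. In the two water models considered, two or three transfers bring it below $10^{-6}$ at $v_{cut}\approx0.05$, down to 20 km. The collision count needed for accuracy $\varepsilon$ grows as $\ln^2(1/\varepsilon)$. For the error per unit depth this growth is optimal among schemes with continuous and discrete losses, and the best exponent is $\pi\sqrt{2\lambda E/C}$.
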